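# A short proof of Zhu's hitting asymptotics for critical branching random walk in $\mathbb Z^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that a critical branching random walk in $\mathbb Z^4$, started at a distant point $x$, visits a given finite set with probability asymptotic to $1/(2\sigma^2\|x\|^2\log\|x\|)$. We give a short, self-contained proof. We condition on the first generation and compare the hitting probability with two explicit functions, using Taylor's formula and the maximum principle. No random walk estimate and no prior bound on the hitting probability is needed. The proof also weakens the assumption on the jumps from an exponential moment to a moment of any order $p>4$.

## 1. Introduction

Let $\mu$ be a probability distribution on $\{0,1,2,\dots\}$ with mean $1$ and variance $\sigma^2\in(0,\infty)$. Let $\theta$ be a probability distribution on $\mathbb Z^4$ with mean zero and covariance matrix $Q$, not supported on a strict subgroup of $\mathbb Z^4$. Then $Q$ is positive definite, and we put
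$$
\langle x,y\rangle=\tfrac14\,x\cdot Q^{-1}y,\qquad \|x\|=\langle x,x\rangle^{1/2}.
$$
Throughout, $X$ is a random vector with law $\theta$.

The branching random walk from $x$ starts with one particle at $x$. Each particle independently has a $\mu$-distributed number of children, and each child is displaced from its parent by an independent copy of $X$. Fix a nonempty finite set $K\subset\mathbb Z^4$, and let $u(x)$ be the probability that some particle of this walk lies in $K$.

**Theorem.** *If $\mathbb E\|X\|^p<\infty$ for some $p>4$, then*
$$
\lim_{x\to\infty}\big(\|x\|^2\log\|x\|\big)\,u(x)=\frac1{2\sigma^2}.
$$

When $\theta$ has an exponential moment, this is the main theorem of Zhu [11, Theorem 1.1]. As in that theorem, $\theta$ need not be symmetric or of finite range, and $\mu$ needs only two moments.

### Previous work

Le Gall and Lin [6] found the asymptotics of the hitting probability in dimensions $d\le3$. For $d=4$ they noted that the second moment method gives a lower bound of order $(\|x\|^2\log\|x\|)^{-1}$, and asked for a matching upper bound. Zhu [9] proved that bound for jumps with five moments. He then found the exact asymptotics for $d\ge5$ in [10] and for $d=4$ in [11].

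The proof in [11] is the only earlier proof of the four-dimensional asymptotics that I know. It is the one quoted and reviewed in the recent work of Chen and Lin [2]. It uses:

- a decomposition along the ancestral line of the first particle in $K$, which leads to a killed random walk [10];
- the upper bound of [9];
- asymptotics for the free and killed Green functions, with overshoot and convolution estimates;
- moment and concentration bounds for additive functionals of random walk. The concentration bound is adapted from [7] and rests on a strong approximation by Brownian motion.

### What is new

The proof below needs none of these four ingredients. Beyond calculus and elementary convexity, it uses only the almost sure extinction of a critical Galton–Watson process. It also replaces the exponential moment by a moment of order $p>4$.

Comparison arguments are an established tool in this subject. For super-Brownian motion, hitting probabilities of balls, including the logarithm in dimension four, are obtained from radial solutions of $\Delta v=v^2$. See Iscoe [4] and Dawson, Iscoe and Perkins [3], as well as Véron [8] for the equation and [1] for branching Brownian motion. On the lattice, Lalley and Zheng [5, Section 7] and Zhu [10, Proposition 10.3] used supersolutions of the branching recursion to prove upper bounds up to constants, in dimensions two and one respectively. The Taylor expansion in Lemma 2 is a standard computation in Lamperti's Lyapunov function method.

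The new ingredient is the pair of barriers in Lemma 3. They contain a parameter $A$ which makes one barrier arbitrarily large, and the other arbitrarily small, on any given finite set. Changing $A$ affects neither their asymptotics at infinity nor the region where the barrier inequalities are guaranteed. A single comparison argument therefore gives both bounds with the sharp constant.

## 2. Proof of the theorem

We may assume that $4<p\le5$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $\theta$ and $p$. For a bounded function $f$ on $\mathbb Z^4$, let
$$
Lf(x)=\mathbb E f(x+X)-f(x).
$$
We use the abbreviations
$$
\rho=\rho(x)=e+\|x\|^2,\qquad \ell=\log\rho\ \ge 1,\qquad v=\sigma^2u .
$$
Since $\rho\ell\sim2\|x\|^2\log\|x\|$, we must show that $\rho\ell\,v\to1$ as $x\to\infty$.

### 2.1. The equation

**Lemma 1.** *The function $v$ is strictly positive. As $x\to\infty$, we have $v(x)\to0$ and $Lv(x)\sim\frac12v(x)^2$.*

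*Proof.* The random walk with step law $\theta$ is irreducible (this standard fact is proved in Remark 1). So there is a path of possible steps from $x$ to $K$. Since $\mu(0)<1$, the line of first children follows this path with positive probability. Hence $u(x)>0$.

The set $\mathcal R$ of sites visited by the branching random walk from $0$ is almost surely finite. Hence $u(x)=\mathbb P\big((x+\mathcal R)\cap K\ne\emptyset\big)\to0$. By bounded convergence, $m(x):=\mathbb E u(x+X)\to0$ as well.

Let $G(s)=\sum_k\mu(k)s^k$. Then $G\in C^2[0,1]$, with $G(1)=G'(1)=1$ and $G''(1)=\sigma^2$. The family founded by each child of the initial particle visits $K$ with probability $m(x)$, independently of the others. So for $x\notin K$,
$$
u=1-G(1-m)=m-\Big(\frac{\sigma^2}{2}+o(1)\Big)m^2\qquad(x\to\infty).
$$
Thus $u\sim m$ and $Lu=m-u\sim\frac{\sigma^2}{2}u^2$. Multiply by $\sigma^2$. ∎

### 2.2. The action of $L$ on radial functions

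**Lemma 2.** *Let $F\in C^3[e,\infty)$ satisfy $|F^{(j)}(s)|\le Ms^{-1-j}$ for $s\ge e$ and $0\le j\le3$. Then*
$$
L(F\circ\rho)=F'(\rho)+\tfrac12\rho F''(\rho)+O\big(M\rho^{-p/2}\big).
$$

*Proof.* We have $\mathbb E\langle x,X\rangle=0$, and the definition of the inner product gives
$$
\mathbb E\langle x,X\rangle^2=\tfrac14\|x\|^2,\qquad \mathbb E\|X\|^2=\tfrac14\operatorname{tr}(Q^{-1}Q)=1 .
$$
So the increment $D=\rho(x+X)-\rho(x)=2\langle x,X\rangle+\|X\|^2$ satisfies
$$
\mathbb ED=1,\qquad \mathbb ED^2=\rho+O(\sqrt\rho). \tag{1}
$$

Let
$$
T=F(\rho+D)-F(\rho)-F'(\rho)D-\tfrac12F''(\rho)D^2,\qquad Y=\|X\|/\sqrt\rho ,
$$
and note that $|D|\le\rho\,(2Y+Y^2)$.

- If $Y\le\frac15$, then $|D|\le\frac52\rho Y\le\rho/2$. Taylor's formula gives $|T|\le CM\rho^{-4}|D|^3\le CM\rho^{-1}Y^3$.
- If $Y>\frac15$, we bound the four terms of $T$ separately and get $|T|\le CM(1+Y^4)\le CMY^p$.

Therefore $\mathbb E|T|\le CM(\rho^{-5/2}+\rho^{-p/2})$. By (1),
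$$
L(F\circ\rho)=F'(\rho)+\tfrac12\rho F''(\rho)+O\big(M\rho^{-5/2}\big)+\mathbb ET .
$$
Since $p\le5$, the lemma follows. ∎

### 2.3. The barriers

**Lemma 3.** *Fix $\varepsilon\in(0,\frac12)$. For $A\ge0$, let*
$$
w_\pm=\frac1{\rho\ell}\Big(1+\frac A\ell\Big)^{\pm\varepsilon}.
$$
*There is a finite set, **independent of $A$**, outside which*
$$
Lw_+\le\big(\tfrac12+\varepsilon\big)w_+^2,\qquad Lw_-\ge\big(\tfrac12-\varepsilon\big)w_-^2 .
$$

*Proof.* We treat both signs together. Let $\eta=\pm\varepsilon$. Then $w_\pm=F(\rho)$, where
$$
F(s)=\frac{h(\log s)}{s},\qquad h(t)=t^{-1-\eta}(t+A)^{\eta}\quad(t\ge1).
$$
Logarithmic differentiation gives
$$
b(t):=-\frac{t\,h'(t)}{h(t)}=1+\eta\,\frac{A}{t+A}\in[1-\varepsilon,\,1+\varepsilon]. \tag{2}
$$
Since $0<b<2$, the function $h$ decreases and $t^2h(t)$ increases. So
$$
h(t)\le h(1)\le t^2h(t). \tag{3}
$$
Leibniz's rule and the inequality $t+A\ge t$ give
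$$
|h^{(j)}(t)|\le C\,t^{-j}h(t)\qquad(0\le j\le3), \tag{4}
$$
with $C$ independent of $A$.

The function $s^{1+j}F^{(j)}(s)$ is a fixed linear combination of $h,h',\dots,h^{(j)}$ evaluated at $\log s$. By (3) and (4), Lemma 2 therefore applies with $M=Ch(1)$, and $M\le C\ell^2h(\ell)$. Its main term is given by
$$
F'(s)+\tfrac12sF''(s)=\tfrac12\big(sF(s)\big)''=\frac{h''(\log s)-h'(\log s)}{2s^2}.
$$
Using (2), (4) and $h(\ell)=\rho\,w_\pm$, we obtain
$$
\begin{aligned}
Lw_\pm&=\frac{h''(\ell)-h'(\ell)}{2\rho^2}+O\big(\ell^2h(\ell)\rho^{-p/2}\big)\\
&=\frac{w_\pm}{\rho\ell}\left[\frac{b(\ell)}2+O\Big(\frac1\ell+\ell^3\rho^{2-p/2}\Big)\right].
\end{aligned}
$$
Because $p>4$, the error term in the bracket tends to $0$ as $x\to\infty$, uniformly in $A$. By (2), the bracket thus lies in $[\frac12-\varepsilon,\frac12+\varepsilon]$ outside a finite set independent of $A$. The lemma follows, since $0<w_-\le1/(\rho\ell)\le w_+$. ∎

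### 2.4. Comparison

We use the following form of the maximum principle.

> Let $B\subset\mathbb Z^4$, and let $f,g:\mathbb Z^4\to[0,\infty)$ tend to $0$ at infinity. Suppose that $f\le g$ on $B$, and that $Lf\ge f^2$ and $Lg\le g^2$ outside $B$. Then $f\le g$ everywhere.

Indeed, otherwise $f-g$ attains a positive global maximum at some point outside $B$. At that point $0\ge L(f-g)\ge f^2-g^2>0$, a contradiction.

Now fix $\varepsilon\in(0,\frac12)$, and put $\alpha=\frac12-\varepsilon$ and $\beta=\frac12+\varepsilon$. By Lemmas 1 and 3, there is a finite set $B$, independent of $A$, outside which

- $\alpha v$ and $\alpha w_-$ satisfy $Lf\ge f^2$;
- $\beta v$ and $\beta w_+$ satisfy $Lg\le g^2$.

As $A\to\infty$, we have $w_-\to0$ and $w_+\to\infty$ at every site. Since $B$ is finite and $v>0$, we can fix $A$ so large that
$$
\alpha w_-\le\beta v\qquad\text{and}\qquad \alpha v\le\beta w_+
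$$
on $B$. By the maximum principle, both inequalities hold on all of $\mathbb Z^4$. That is,
$$
\frac\alpha\beta\Big(1+\frac A\ell\Big)^{-\varepsilon}\le\ \rho\ell\,v\ \le\frac\beta\alpha\Big(1+\frac A\ell\Big)^{\varepsilon}.
$$
Letting $x\to\infty$ and then $\varepsilon\to0$ gives $\rho\ell\,v\to1$. This proves the theorem. ∎

## 3. Remarks

**1. Irreducibility.** Here is the standard fact used in Lemma 1. The support $S$ of $\theta$ lies in no half-space $\{y:a\cdot y\ge0\}$ with $a\ne0$. Otherwise $\mathbb EX=0$ would force $S$ into a hyperplane, and so into a strict subgroup. Hence the convex cone generated by $S$ is $\mathbb R^4$.

Let $z\in S$. By Carathéodory's theorem, $-z$ is a nonnegative combination of linearly independent vectors of $S$. The coefficients are rational, because all these vectors are integral. So $-nz$ is a sum of elements of $S$ for some integer $n\ge1$, and then so is $-z=-nz+(n-1)z$. The finite sums of elements of $S$ therefore form a group, which must be $\mathbb Z^4$.

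**2. The choice of barriers.** The continuum equation suggests the lower barrier $1/(\rho(\ell+A))$. For this function the quantity $b$ in (2) is $\ell/(\ell+A)$, which tends to $0$ as $A\to\infty$. Its main term then fails to dominate the lattice error uniformly in $A$. The small exponent $\pm\varepsilon$ keeps $b$ near $1$ for every $A$, so a crude Taylor estimate suffices.

**3. Moments.** I do not claim that $p>4$ is optimal, but a finite covariance alone is not enough. Let $K=\{0\}$ and $x_n=(2^{n^3},0,0,0)$. For a small $c>0$, put $\theta(\pm x_n)=c\,n^{-2}|x_n|^{-2}$ for $n\ge1$, and spread the remaining mass evenly over the eight unit vectors. This law has finite covariance. However, $u(x_n)\ge(1-\mu(0))\,\theta(-x_n)$, so $(\|x_n\|^2\log\|x_n\|)\,u(x_n)\to\infty$.

**4. Scope.** Zhu [11] also proves two related results, under extra assumptions on $\theta$, on the first visited point of $K$ and on the range of the walk conditioned on its size. They are not reproved here.
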